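# Entropy and Attractors in Black Hole Pair Production

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pair production of black holes with several magnetic charges is studied in theories with scalar moduli, including the magnetic sector of $\mathcal N=8$ supergravity. The instanton action is found exactly, and a necessary and sufficient condition is given for a wormhole instanton to exist. The action obeys a sharp lower bound built from the extremal black hole entropy alone, which is attained when the moduli sit at an attractor point. At every field strength the wormhole rate exceeds the extremal rate by more than the exponential of the extremal entropy.

## 1. Introduction

If a black hole of area $A$ has $e^{A/4}$ states, that number should appear in any process which sums over them. Pair production in a magnetic field is such a process, and it is described by an exact instanton [1,2]. Garfinkle, Giddings and Strominger [3] found the expected factor by comparing a black hole with a monopole that has the same exterior. They also obtained the action in Einstein-Maxwell theory for charge $q$ and field $B$,

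$$I=\frac{4\pi q^2(1-qB)^2}{1-(1-qB)^4}. \tag{1.1}$$

The comparison was extended to general theories by Brown [4], and the action was related to horizon areas by Hawking, Horowitz and Ross [5].

Equation (1.1) does not show how the rate itself depends on the entropy. The entropy, the squared mass and the Coulomb self-interaction are all multiples of $q^2$. Theories with several gauge fields and scalar moduli separate these quantities. The mass and the Coulomb term depend on the moduli, while the extremal entropy depends only on the charges, by the attractor mechanism [6]. One may then ask whether a production rate, in a background with no supersymmetry, is governed by this entropy.

Many of the relevant solutions are known. For one dilaton, the wormhole instanton was constructed in [7] and shown to exist only for coupling less than one. Its action and that of the extremal instanton were computed in [8], and the extremal action was put in closed form in [9]. Ross [10] treated two gauge fields, giving the action in terms of the roots of a metric polynomial and evaluating it for weak fields. The closest work to ours is Emparan's [11]. He found the accelerating solutions, extreme and non-extreme, for any number of equally weighted gauge fields. He also discussed pair creation and showed that the extremal area is unchanged by the background. We claim no novelty for these solutions. As far as we know, the following results about them are new.

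Let $4\pi\Phi$ be the total flux of the background, and let $\mathcal S(p)$ be the entropy of an extremal black hole with charge vector $p$. For generic charges, we show that a wormhole instanton exists if and only if $\mathcal S(\Phi-q)<\mathcal S(\Phi)$, and that it is unique among static axisymmetric solutions with one pair. We find its action for all values of the charges, fields and moduli, and prove that

$$I\ \ge\ \frac{4\,\mathcal S(q)\,\mathcal S(\Phi)\,\mathcal S(\Phi-q)}{\mathcal S(\Phi)^2-\mathcal S(\Phi-q)^2}. \tag{1.2}$$

Equality holds exactly when the moduli lie at the attractor point of the shifted charge $(q^{-1}-\Phi^{-1})^{-1}$. With one gauge field and no moduli, (1.2) is an equality and reduces to (1.1). We also prove that the extremal instanton has action greater than $I+\mathcal S(q)$, with no weak-field approximation. These statements hold for arbitrary real weights of the gauge fields. They also hold when $q$, $\Phi$ and the moduli are non-commuting matrices, as in $\mathcal N=8$ supergravity, where $\mathcal S$ is given by the quartic invariant.

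Section two describes the instantons and gives their action. Section three settles existence and uniqueness and compares wormhole with extremal production. Section four proves (1.2), and section five extends the results to matrix charges. Section six contains discussion. The action is calculated in the appendix.

## 2. Pair production with several charges

Let $n_1,\dots,n_N$ be positive weights with sum one. For any list of numbers $v_i$ we write

$$\langle v\rangle=\sum_i n_iv_i,\qquad \bar v=\prod_i v_i^{\,n_i}.$$

The euclidean action is

$$I=\frac1{16\pi}\int d^4x\sqrt g\,\Big[-R+2\langle(\partial\sigma)^2\rangle+\langle e^{-2\sigma}F_{\mu\nu}F^{\mu\nu}\rangle\Big]-\frac1{8\pi}\oint d^3x\sqrt h\,K, \tag{2.1}$$

with $N$ gauge fields $F_i$ and scalars obeying $\langle\sigma\rangle=0$. The case $N=1$ is Einstein-Maxwell theory. Dilaton gravity with coupling $d$ is the case $N=2$, $n_1=1/(1+d^2)$, $F_2=0$. Equal weights give the theories of [10,11], and four equal weights give the STU model without axions.

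We consider static axisymmetric magnetic fields,

$$ds^2=X\,d\varphi^2+X^{-1}\big[\rho^2d\tau^2+e^{2\gamma}(d\rho^2+dz^2)\big],\qquad A_i=\psi_i\,d\varphi, \tag{2.2}$$

where $\tau$ and $\varphi$ have period $2\pi$. Put $Y_i=\sqrt X\,e^{\sigma_i}$ and $\zeta_i=\psi_i+iY_i$, so that $X=\bar Y^2$. The reduced equations are those of a harmonic map from flat $\mathbb R^3$, with cylindrical coordinates $(\rho,z)$, into a target with metric $\langle|d\zeta|^2/Y^2\rangle$. The function $\gamma$ follows by quadrature, and is $\gamma=\langle\gamma_i\rangle$ with

$$\partial_\rho\gamma_i=\frac{\rho}{Y_i^2}\big(|\partial_\rho\zeta_i|^2-|\partial_z\zeta_i|^2\big),\qquad \partial_z\gamma_i=\frac{2\rho}{Y_i^2}\,{\rm Re}\,(\partial_\rho\zeta_i\,\partial_z\zeta_i^*).$$

For each $i$ these are the Einstein-Maxwell equations. Thus any $N$ Einstein-Maxwell solutions with common coordinates $(\rho,z)$ combine into a solution of (2.1), a factorization familiar from [11,12].

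The background field is introduced by the Harrison transformation [13,11],

$$\zeta_i\to\frac{\zeta_i}{1+\frac12B_i\zeta_i}. \tag{2.3}$$

This is an isometry of the target. It preserves $\gamma$ and sends $X\to X/\Lambda^2$, where $\Lambda$ is the geometric mean of $|1+\frac12B_i\zeta_i|^2$. Applied to flat space with constant scalars $e^{\sigma_i}=c_i$, it gives the Melvin flux tube. On the axis of the tube $e^{\sigma_i}=c_i$ and $e^{-2\sigma_i}F_i$ has strength $B_i$. We call the $c_i$, which obey $\bar c=1$, the moduli. For $B_i\ne0$ the total flux is $4\pi\Phi_i$ with $\Phi_i=1/B_i$.

Let the black hole have charges $q_i$, not all zero. Define

$$u_i=1-q_iB_i,\qquad U=\prod_i|u_i|^{n_i},\qquad e_i=\frac{q_i}{u_i},\qquad Z_i=\frac{|e_i|}{c_i}. \tag{2.4}$$

We assume throughout that no $u_i$ vanishes. The extremal entropy is

$$S_0=\mathcal S(q)=\pi\prod_i|q_i|^{2n_i}=\pi U^2\bar Z^2 . \tag{2.5}$$

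The solutions depend on two further parameters $a>0$ and $b\ge0$, and we write $L=a+b$. For each $i$ let $g_i$ be the unique root in $[0,a)$ of

$$g_i\beta_i=4Z_i^2\alpha_i,\qquad \alpha_i=a-g_i,\qquad \beta_i=b+g_i . \tag{2.6}$$

Introduce coordinates $0\le\xi,\eta\le\infty$ and the functions

$$P=\xi(\xi+a)(\xi+L),\qquad Q=\eta(\eta+b)(\eta+L),\qquad \Delta=\xi+\eta+L,$$

$$\mathcal F=\prod_i(\xi+\alpha_i)^{n_i},\qquad \mathcal H=\prod_i(\eta+\beta_i)^{n_i}.$$

We apply (2.3) to the seed

$$Y_i=c_i\,\frac{(\eta+\beta_i)\sqrt P}{(\xi+\alpha_i)\Delta},\qquad \psi_i=\frac{2e_i\alpha_i}{\xi+\alpha_i}. \tag{2.7}$$

The resulting metric is

$$ds^2=\frac{\Lambda^2}{\Delta^2}\left[\frac{\mathcal F^2Q}{\mathcal H^2}d\tau^2+\frac{\mathcal F^2\mathcal H^2}{4}\left(\frac{d\xi^2}{P}+\frac{d\eta^2}{Q}\right)\right]+\frac{\mathcal H^2P}{\Lambda^2\Delta^2\mathcal F^2}\,d\varphi^2 . \tag{2.8}$$

To see that this is a solution, take one field with $c=1$ and $B=0$, and set $\hat x=1/(\xi+\alpha)$ and $\hat y=-1/(\eta+\beta)$. Then (2.8) becomes the charged C-metric [14],

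$$ds^2=\frac1{(\hat x-\hat y)^2}\left[-G(\hat y)\frac{d\tau^2}4-\frac{d\hat y^2}{G(\hat y)}+\frac{d\hat x^2}{G(\hat x)}+G(\hat x)\frac{d\varphi^2}4\right],$$

with $G(\hat x)=4\hat x(1-\alpha\hat x)(1+\beta\hat x)(1+g\hat x)$ and $A=\pm\sqrt{\alpha\beta g}\;\hat x\,d\varphi$. The constant $c_i$ merely rescales $\zeta_i$. Neither $\rho=\sqrt{PQ}/\Delta^2$ nor the conformal class of the $(\xi,\eta)$ metric involves $g$. The $N$ factors therefore have common coordinates $(\rho,z)$ and may be combined.

The edges $\xi=\infty$ and $\eta=\infty$ are the outer axis and the acceleration horizon. Both are smooth, with radial coordinates $\xi^{-1/2}$ and $\eta^{-1/2}$. They meet at infinity, where the solution approaches the flux tube.

The edge $\xi=0$ is the inner axis. There (2.3) takes $\psi_i=2e_i$ to $2q_i$, while $\psi_i=0$ on the outer axis, so the charges are indeed $q_i$. On the inner axis $\Lambda=U^{-2}$, and the ratio of circumference to radius is $2\pi U^4aL/\bar\alpha^2$. The axis is therefore smooth when

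$$\bar\alpha^2=U^4aL, \tag{2.9}$$

which we impose from now on.

The edge $\eta=0$ is the black hole horizon. Its surface gravity, in units of that of the acceleration horizon, and its entropy $S=A/4$ are

$$\kappa=\frac{bL}{\bar\beta^2},\qquad S=\frac{\pi\bar\beta^2}{4L}. \tag{2.10}$$

The wormhole instanton is the smooth solution with $\kappa=1$. The extremal instanton is the limit $b=0$. As usual, it has a singular horizon of zero area if some $q_i$ vanishes.

There are no other solutions of this type. Consider a solution of the form (2.2) in which the line $\rho=0$ consists of an acceleration horizon, an inner axis, a non-degenerate black hole horizon and an outer axis. Suppose that it is smooth apart from conical singularities, has charges $q_i$, and that its distance in the target from the flux tube tends to zero at infinity. In (2.8) the two finite segments have lengths $a/2$ and $b/2$ in $z$ (see the appendix), so we may choose $a$ and $b$ to match them.

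Near the axes the two functions $X$ then have a bounded ratio, the scalars are bounded, and the potentials differ by $O(X)$. The distance between the two maps is thus bounded, and it vanishes at infinity. It is subharmonic because the target has non-positive curvature. A line in $\mathbb R^3$ is removable for bounded subharmonic functions, so the distance is zero by the maximum principle. This is the standard uniqueness argument [15].

The appendix shows that the action, relative to the flux tube, is

$$I=J-S,\qquad J=\frac\pi4\langle\beta+g\rangle . \tag{2.11}$$

For $\kappa\neq1$ this includes the curvature of the conical singularity, as is customary for instantons of fixed area [16]. If the horizon is replaced by a static core with the same exterior, the term $-S$ is absent [3,4]. Hence $e^{-J}$ is the production rate for a single species with that exterior.

For the wormhole, (2.10) gives $S=\pi b/4$, and the result is

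$$I=\frac\pi2\langle g\rangle,\qquad\text{with}\qquad \bar\alpha^2=U^4aL,\quad \bar\beta^2=bL . \tag{2.12}$$

Only the physical quantities $U$ and $Z_i$ enter these equations.

For two fields of equal weight they can be solved completely. The condition $\beta_1\beta_2=bL$ gives $g_1=\beta_1\alpha_2/L$ and $g_2=\beta_2\alpha_1/L$. With $k_i=\beta_i/\alpha_i$ one finds

$$4Z_i^2=\frac{k_i^2\alpha_1\alpha_2}{L},\qquad U^{-4}=1+k_1+k_2,\qquad g_1+g_2=\frac{(k_1+k_2)\alpha_1\alpha_2}{L}.$$

The action for the theory of [10] is therefore

$$I=\frac{\pi(Z_1+Z_2)^2U^4}{1-U^4}=\frac{\pi\big(|q_1u_2|/c_1+|q_2u_1|/c_2\big)^2}{1-u_1^2u_2^2}. \tag{2.13}$$

Setting $q_i=q$, $B_i=B$ and $c_i=1$ gives (1.1).

## 3. Comparison to extremal production

We first derive a first law. Differentiating (2.6), and using $g_i=a-\alpha_i=\beta_i-b$, gives

$$dg_i=a\,d\ln\alpha_i+b\,d\ln\beta_i-dL+2g_i\,d\ln Z_i .$$

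The last term is absent when $Z_i=0$. From (2.9) and (2.10),

$$2\,d\ln\bar\alpha=4\,d\ln U+d\ln(aL),\qquad 2\,d\ln\bar\beta=d\ln(SL).$$

Since $J=\frac\pi4(b+2\langle g\rangle)$ and $\kappa S=\pi b/4$, averaging over $i$ yields

$$dJ=\kappa\,dS+\pi a\,d\ln U+\pi\langle g\,d\ln Z\rangle . \tag{3.1}$$

Now fix the charges, fields and moduli. Let $n_0$ be the total weight of the fields with $q_i=0$. We will show that *a wormhole instanton exists if and only if*

$$U<1\qquad\text{and}\qquad n_0<\tfrac12, \tag{3.2}$$

*and that it is then unique.* For one dilaton the second condition is the restriction $d<1$ of [7].

Put $t=b/L$, $x_i=\beta_i/L$ and $\lambda=1/L$, so that $t\le x_i<1$. Equations (2.6), (2.9) and (2.10) become

$$x_i(x_i-t)=4\lambda Z_i^2(1-x_i),\qquad \langle\ln(1-x)\rangle=\tfrac12\ln(1-t)+2\ln U, \tag{3.3}$$

$$\kappa=\frac t{\bar x^2},\qquad S=\frac{\pi\bar x^2}{4\lambda}. \tag{3.4}$$

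At fixed $t$, as $\lambda$ runs from $0$ to $\infty$, the quantity $\langle\ln(1-x)\rangle$ decreases strictly from $\ln(1-t)$ to $-\infty$. So (3.3) has a solution precisely when $1-t>U^4$, and the solution is unique. There are thus no solutions for $U\ge1$. For $U<1$ they form a single curve, $0\le t<1-U^4$.

Let a prime denote $d/dt$ along this curve, for $t>0$, and put $\nu=\lambda'/\lambda$. The first equation of (3.3) gives

$$x_i'=\frac{x_i(1-x_i)\,[1+\nu(x_i-t)]}{D_i},\qquad D_i=x_i-t+x_i(1-x_i), \tag{3.5}$$

which also holds when $Z_i=0$. We need three elementary identities:

$$\begin{aligned}
2(1-t)x_i-D_i&=(x_i-t)^2+t(1-t)>0,\\
D_i-2(1-x_i)(x_i-t)&=x_i(x_i-t)+t(1-x_i)>0,\\
D_i-(1-t)x_i&=(x_i-t)(1-x_i)\ge0 .
\end{aligned}\tag{3.6}$$

The derivative of the second equation of (3.3) is

$$\Big\langle\frac xD\Big\rangle+\nu\Big\langle\frac{x(x-t)}D\Big\rangle=\frac1{2(1-t)} .$$

The first line of (3.6) then implies $\nu<0$. The second line gives

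$$\frac{S'}S=2\Big\langle\frac{1-x}D\Big\rangle-\nu\left[1-2\Big\langle\frac{(1-x)(x-t)}D\Big\rangle\right]>0 . \tag{3.7}$$

For the surface gravity we use $\nu<0$ and the third line:

$$\frac{t\kappa'}\kappa>1-2t\Big\langle\frac{1-x}D\Big\rangle\ge1-2\Big\langle\frac{x^{-1}-1}{t^{-1}-1}\Big\rangle\ge1-\frac{2\ln\bar x}{\ln t}=\frac{\ln\kappa}{\ln t}. \tag{3.8}$$

The last inequality is the convexity bound $t^{-v}-1\le v(t^{-1}-1)$, applied with $v=\ln x_i/\ln t\in[0,1]$. Thus $\kappa'>0$ wherever $\kappa\le1$. It follows that $\kappa$ crosses one at most once, and only upward.

It remains to examine the ends of the curve. As $t\to1-U^4$, (3.3) forces $\lambda\to0$ and $x_i\to t$, so that $S\to\infty$ and $\kappa\to1/t>1$. As $t\to0$, $\lambda$ has a positive limit. The $x_i$ with $q_i\ne0$ also have positive limits, while the others equal $t$. Hence $\kappa$ behaves as a positive constant times $t^{1-2n_0}$.

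If $n_0<\frac12$, then $\kappa$ starts at zero and there is exactly one crossing. If $n_0\ge\frac12$, then $\bar x<t^{n_0}$ gives $\kappa>t^{1-2n_0}\ge1$ for all $t>0$, and there is none. This proves (3.2).

We can now compare rates. Equations (2.5), (2.6) and (2.9) give

$$S_0=\frac{\pi\,\bar g\,\bar\beta}{4\sqrt{aL}}, \tag{3.9}$$

so $S=S_0$ at $b=0$, in agreement with [11]. By (3.7) the curve may be labeled by $S\in[S_0,\infty)$, and by (3.1)

$$\frac{dI}{dS}=\kappa-1 .$$

When (3.2) holds, the weight $e^{S-J(S)}$ therefore has a single maximum, located at the wormhole. Call its entropy $S_*$ and its action $I_{\rm wh}$.

The extremal instanton has no horizon term, and its action is $I_{\rm ext}=J(S_0)$ [5,8]. Integrating the first law gives

$$I_{\rm ext}-I_{\rm wh}=S_0+\int_{S_0}^{S_*}(1-\kappa)\,dS .$$

Since $0<\kappa<1$ inside this range, the ratio of the semiclassical rates obeys

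$$e^{S_0}<\frac{\Gamma_{\rm wh}}{\Gamma_{\rm ext}}<e^{S_*}. \tag{3.10}$$

This compares two different geometries with the same charges, fields and moduli. It holds at every field strength.

To take the weak-field limit, put $\ell=-\ln U$. At $b=0$ write $\alpha_i=ae^{-2\theta_i}$. Then (2.6), (2.9) and (2.11) become

$$\sinh\theta_i=\frac{Z_i}{\sqrt a},\qquad\langle\theta\rangle=\ell,\qquad I_{\rm ext}=\frac{\pi a}2\langle1-e^{-2\theta}\rangle . \tag{3.11}$$

Let $\ell\to0$ with all $Z_i>0$ fixed. On the wormhole $\bar x=\sqrt t$ and $t<1-U^4\to0$, which forces $\lambda\to0$. Equation (3.3) gives $x_i\le t+2Z_i\sqrt\lambda$, so that $t=O(\lambda)$, $x_i\simeq2Z_i\sqrt\lambda$ and $\sqrt\lambda=O(\ell)$. Hence

$$\frac{S_*}{S_0}=\frac{\bar\beta}{\bar g}\sqrt{\frac aL}=1+O(\ell).$$

Expanding (3.11) and using (3.10), we obtain

$$I_{\rm wh}=\frac{\pi\langle Z\rangle^2}{\ell}-\pi\langle Z^2\rangle-S_0+O(\ell). \tag{3.12}$$

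The first term has the Schwinger form, with mass $\langle Z\rangle$ and force $\ell\simeq\langle qB\rangle$. The second has the form of the Coulomb term of [17]. The third is the entropy, and it is the only one of the three that is independent of the moduli.

## 4. Dependence on the moduli

In this section all $q_i$ are non-zero and $U<1$. For the wormhole, (3.1) gives

$$dI_{\rm wh}=-\pi\langle g\,d\ln c\rangle$$

at fixed charges and fields. Since $\langle d\ln c\rangle=0$, the action is stationary exactly when all the $g_i$ are equal. By (2.6) this means that all the $Z_i$ are equal, or

$$c_i\propto|e_i| . \tag{4.1}$$

These are the values which minimize the black hole potential $\langle e_i^2/c_i^2\rangle$. They are thus the attractor values [6] for the charge $e$, where $e_i^{-1}=q_i^{-1}-B_i$.

This stationary point is the global minimum. In fact *for every value of $S$,*

$$J(S)\ \ge\ \frac{S+2U^2S_0+S_0^2/S}{1-U^4}, \tag{4.2}$$

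*with equality if and only if (4.1) holds.*

The proof rests on the polynomial identity

$$(\beta+g)\big[(\alpha+g)(\alpha+\beta)-\alpha^2\big]=(\alpha+g)\beta^2+2\alpha\beta g+(\alpha+\beta)g^2 . \tag{4.3}$$

We apply it to the arithmetic means, which satisfy $\langle\alpha\rangle+\langle g\rangle=a$ and $\langle\alpha\rangle+\langle\beta\rangle=L$. Using (2.9), (2.11) and the inequality of arithmetic and geometric means,

$$\begin{aligned}
\frac4\pi\,aL\,(1-U^4)J&=\langle\beta+g\rangle\,(aL-\bar\alpha^2)\\
&\ge\langle\beta+g\rangle\,\big(aL-\langle\alpha\rangle^2\big)\\
&=a\langle\beta\rangle^2+2\langle\alpha\rangle\langle\beta\rangle\langle g\rangle+L\langle g\rangle^2\\
&\ge a\bar\beta^2+2\bar\alpha\bar\beta\bar g+L\bar g^2 .
\end{aligned}\tag{4.4}$$

By (2.9), (2.10) and (3.9), the three terms in the last line are $4aL/\pi$ times $S$, $2U^2S_0$ and $S_0^2/S$ respectively. This proves (4.2). The first inequality in (4.4) is strict unless all the $g_i$ are equal, and in that case both inequalities are equalities.

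Subtracting $S$ from (4.2) gives

$$I\ \ge\ \frac{U^4S+2U^2S_0+S_0^2/S}{1-U^4}\ \ge\ \frac{4U^2S_0}{1-U^4}. \tag{4.5}$$

The second step is an equality only at $S=S_0/U^2$. When (4.1) holds, this value of $S$ minimizes $I(S)$, and so by section three it is the wormhole. For non-zero $B_i$ we have $|u_i|=|\Phi_i-q_i|/|\Phi_i|$, and therefore

$$U^2=\frac{\mathcal S(\Phi-q)}{\mathcal S(\Phi)} . \tag{4.6}$$

Thus (4.5) is the bound (1.2), and $U<1$ is the condition $\mathcal S(\Phi-q)<\mathcal S(\Phi)$.

At the attractor point everything is explicit:

$$I_{\rm wh}=\frac{4U^2S_0}{1-U^4},\qquad I_{\rm ext}=\frac{2S_0}{1-U^2},\qquad S_*=\frac{S_0}{U^2},\qquad \ln\frac{\Gamma_{\rm wh}}{\Gamma_{\rm ext}}=\frac{2S_0}{1+U^2}. \tag{4.7}$$

By (4.2) at $S=S_0$, this value of $I_{\rm ext}$ is also its minimum over the moduli. Note that $q$ need not be parallel to $\Phi$. When it is not, the scalars vary over the instanton, which is then not a solution of an Einstein-Maxwell truncation.

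## 5. Production in $\mathcal N=8$ supergravity

So far the charges, fields and moduli have been simultaneously diagonal. To remove this restriction, take an $r\times r$ matrix $F$ of field strengths and two positive symmetric unimodular matrices $M_1,M_2$ of scalars. Replace the matter terms of (2.1) by

$$\frac1r\,{\rm tr}\Big[(M_1^{-1}\partial M_1)^2+(M_2^{-1}\partial M_2)^2+M_1^{-1}F_{\mu\nu}M_2^{-1}F^{T\mu\nu}\Big]. \tag{5.1}$$

This theory is invariant under

$$M_k\to G_kM_kG_k^T,\qquad F\to G_1FG_2^T,\qquad |\det G_k|=1 . \tag{5.2}$$

Its consistent truncation to diagonal $F$ and $M_1=M_2={\rm diag}(e^{\sigma_i})$ is (2.1) with $n_i=1/r$.

For fields of the form (2.2), assemble the unimodular matrix

$$\mathcal M=\frac1{\sqrt X}\begin{pmatrix}XM_1+\psi M_2^{-1}\psi^T&\psi M_2^{-1}\\ M_2^{-1}\psi^T&M_2^{-1}\end{pmatrix}.$$

The target metric is $\frac1{2r}{\rm tr}(\mathcal M^{-1}d\mathcal M)^2$, as is usual in such reductions [18]. The target is $SL(2r,\mathbb R)/SO(2r)$, which has non-positive curvature, so the uniqueness argument of section two applies.

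For any matrix $B$, the Harrison transformation is $\mathcal M\to T\mathcal MT^T$ with $T=\left(\begin{smallmatrix}1&0\\B/2&1\end{smallmatrix}\right)$. Define

$$W_1=(1+\tfrac12\psi B)^TM_1^{-1}(1+\tfrac12\psi B)+\tfrac14XB^TM_2B,$$

$$W_2=(1+\tfrac12B\psi)M_2^{-1}(1+\tfrac12B\psi)^T+\tfrac14XBM_1B^T,$$

and $\Lambda=(\det W_2)^{1/r}$. Reading off the blocks of $\mathcal M$ and $\mathcal M^{-1}$ gives

$$X\to\frac X{\Lambda^2},\qquad M_k\to\Lambda W_k^{-1},\qquad \psi\to\Big[\psi M_2^{-1}(1+\tfrac12B\psi)^T+\tfrac12XM_1B^T\Big]W_2^{-1}. \tag{5.3}$$

Flat space with $M_k=C_k$ is taken to a flux tube with moduli $C_k$. For invertible $B$ its total flux is $4\pi\Phi$, with $\Phi=B^{-1}$.

Given a charge matrix $q$ with $1-Bq$ invertible, define

$$e=q(1-Bq)^{-1},\qquad U=|\det(1-Bq)|^{1/r}. \tag{5.4}$$

Let the $Z_i$ be the singular values of the dressed charge,

$$C_1^{-1/2}\,e\,C_2^{-1/2}=O_1\,{\rm diag}(Z_i)\,O_2^T, \tag{5.5}$$

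with $O_1,O_2$ orthogonal. Start from the diagonal seed (2.7) with $c_i=1$ and $e_i=Z_i$. Apply (5.2) with $G_k=C_k^{1/2}O_k$, which gives a seed with moduli $C_k$ and with $\psi=2e$ on the inner axis. Then apply (5.3).

The matrices $W_k$ are smooth. They are positive off the axes. They are also positive on the axes, where $1+\frac12B\psi$ equals $1$ or $(1-Bq)^{-1}$. On the outer axis $\psi=0$ and $\Lambda=1$. On the inner axis (5.3) gives

$$\psi=2e(1+Be)^{-1}=2q,\qquad \Lambda=U^{-2}.$$

The metric is therefore (2.8) with the new $\Lambda$, and (2.9) and (2.10) are unchanged. The calculation in the appendix is carried out on the seed, so (2.11) is unchanged too.

The existence criterion (3.2), the action (2.12), and the bounds (3.10), (4.2) and (4.5) thus hold for arbitrary matrices $q$, $B$, $C_1$, $C_2$, with

$$\mathcal S(p)=\pi|\det p|^{2/r},\qquad n_0=1-\frac{{\rm rank}\,q}{r}.$$

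Indeed, (5.4) and (5.5) give $\pi U^2\bar Z^2=\mathcal S(q)$, and (4.6) follows from $1-Bq=B(\Phi-q)$. The bound (1.2) is attained when the singular values are all equal, that is, when $C_1\propto e\,C_2^{-1}e^T$.

Finally take $r=8$, $M_1=M_2$ and $F=-F^T$. This is the bosonic sector of $\mathcal N=8$ supergravity in the $SL(8,\mathbb R)$ frame [19], with its 28 vectors and 35 scalars. The 35 pseudoscalars can be set to zero, because their sources $F\wedge F$ vanish for fields of the form (2.2).

This sector is the fixed set of the symmetry $(M_1,M_2,F)\to(M_2,M_1,-F^T)$. For antisymmetric $q$ and $B$, and $C_1=C_2$, the boundary data are invariant under that symmetry. By uniqueness the instanton is invariant too, so it solves the $\mathcal N=8$ equations. The entropy function is

$$\mathcal S(p)=\pi\,|{\rm Pf}\,p|^{1/2},$$

which is the quartic-invariant formula [20] restricted to magnetic charges. For invertible $B$ and $\Phi-q$, a wormhole instanton exists exactly when ${\rm rank}\,q\ge6$ and $|{\rm Pf}(\Phi-q)|<|{\rm Pf}\,\Phi|$. For ${\rm Pf}\,q\neq0$, the minimum of its action over the 35 scalars is the right side of (1.2). This holds for either sign of ${\rm Pf}\,q$, and so covers both supersymmetric and non-supersymmetric charges.

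## 6. Discussion

The extremal entropy controls pair production in three ways. It decides whether a flux tube can break through a wormhole instanton: the flux left between the black holes must have smaller $\mathcal S$ than the original flux. It bounds from below the enhancement of wormhole over extremal production. And it determines the largest rate available anywhere on the moduli space. The optimal moduli are those of the shifted charge $e$, and they approach the attractor values for $q$ as the field is turned off.

The existence criterion is weaker than the requirement of a net Lorentz force. If all $u_i$ are positive then $U\le1-\langle qB\rangle$, with equality only when all $q_iB_i$ agree. Pairs can therefore be produced even when non-zero forces on the different charges sum to zero.

Our results concern the classical action of real, static, axisymmetric instantons with one pair. We have not computed the determinant, counted negative modes, or excluded less symmetric saddles. Non-zero pseudoscalars and dyonic charges generally require complex rotating instantons, such as those of [21], and we have not shown that (1.2) survives there. The derivation also uses the Harrison symmetry, which theories with generic scalar couplings lack. It would be interesting to know whether an entropy bound on the rate holds in those theories as well.

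## Appendix A. Calculation of the euclidean action

Here we derive (2.11) by matching boundary data to a flux tube, as in [5,10]. Write $\rho=w\sin\vartheta$ and $z=w\cos\vartheta$, and place the boundary at a large value $w=w_b$.

For a static metric with lapse $V$, the scalar curvature is $R={}^{(3)}R-2\nabla^2V/V$. The Hamiltonian constraint cancels ${}^{(3)}R$ against the matter terms, so the bulk action is a total derivative. Its outer contribution cancels the term $\partial_nV/V$ in $K$. Its inner contributions are $-\frac14A_{\rm acc}$ and $-\frac14\kappa A$. The conical singularity adds $-\frac14(1-\kappa)A$. What remains of $K$ is the mean curvature of the boundary within a time slice. Evaluating this on (2.2) gives

$$I(w_b)=-\frac14(A_{\rm acc}+A)-\frac\pi2\int_0^\pi\rho\left(\partial_w\gamma+\frac1w\right)w\,d\vartheta . \tag{A.1}$$

On the acceleration horizon $\gamma=0$, so $A_{\rm acc}$ is $2\pi$ times its length in $z$.

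The coordinates $(w,z)$ of the solution (2.8) are given by

$$w-z=\frac{\xi\eta(\eta+b)}{\Delta^2},\qquad w+z=\frac{(\xi+a)(\xi+L)(\eta+L)}{\Delta^2}. \tag{A.2}$$

The product of these is $\rho^2$, and direct differentiation gives

$$\sqrt P\,\partial_\xi\sqrt{w+z}=\sqrt Q\,\partial_\eta\sqrt{w-z},\qquad \sqrt Q\,\partial_\eta\sqrt{w+z}=-\sqrt P\,\partial_\xi\sqrt{w-z}.$$

These are Cauchy-Riemann equations, so $z$ is conjugate to $\rho$ as required. The acceleration horizon is $z<0$, the inner axis is $0<z<a/2$, and the black hole horizon is $a/2<z<L/2$.

At large $w$, (A.2) gives $\xi^{-1}+\eta^{-1}=1/(2w)+O(w^{-2})$. The seed (2.7) then satisfies

$$\frac{Y_i^2}{c_i^2(w-z)}=\frac{(\eta+\beta_i)^2(\xi+a)(\xi+L)}{(\xi+\alpha_i)^2\,\eta(\eta+b)}=1+\frac{\beta_i+g_i}{2w}+O(w^{-2}),\qquad \frac{\psi_i}{Y_i}=O(w^{-3/2}). \tag{A.3}$$

These estimates are uniform in $\vartheta$, and each derivative in $w$ gains a power of $1/w$.

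Flat space, with its acceleration horizon ending at $z=z_0$, has

$$X=\sqrt{\rho^2+(z-z_0)^2}-(z-z_0)=(w-z)\Big[1+\frac{z_0}w+O(w^{-2})\Big].$$

To this order, the $i$th factor of the seed is therefore flat space with $z_0$ replaced by $z_i=\frac12(\beta_i+g_i)$. The quadrature for $\gamma_i$, started on the acceleration horizon, shows that $\gamma_i$ agrees with the corresponding flat-space function up to $O(w^{-2})$. The first-order correction is linear in $z_i$. Hence $\gamma=\langle\gamma_i\rangle$ agrees, up to $O(w^{-2})$, with that of a single flat solution having

$$z_0=\tfrac12\langle\beta+g\rangle . \tag{A.4}$$

On the boundary, $\ln Y_i$ still differs from its value in this flat solution by the constant $(z_i-z_0)/2w_b$. These constants have zero mean, so they can be absorbed into the moduli of the reference solution. The shifted moduli tend to $c_i$ as $w_b\to\infty$.

Now apply the same Harrison transformation to both solutions. It preserves $\rho$, $\gamma$ and distances in the target. The reference becomes a flux tube with the required fields $B_i$. Its boundary data match those of the instanton up to $O(w_b^{-2})$ in $\gamma$ and $O(w_b^{-3/2})$ in the target.

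This residual mismatch is harmless. Under a change of boundary data at fixed $\rho$, the on-shell action varies by

$$\delta I=\int_0^\pi\left[-\frac\pi2\,\partial_w\rho\,\delta\gamma+\pi\rho\Big\langle\frac{\partial_wY\,\delta Y+\partial_w\psi\,\delta\psi}{Y^2}\Big\rangle\right]w\,d\vartheta ,$$

which is $O(w_b^{-1/2})$ for a mismatch of this size.

We may now subtract the two actions (A.1). The boundary integrals differ by $O(w_b^{-1})$. The acceleration horizon has area $2\pi w_b$ in the instanton and $2\pi(w_b+z_0)$ in the flux tube. Letting $w_b\to\infty$ gives

$$I=\frac\pi2z_0-\frac A4=\frac\pi4\langle\beta+g\rangle-S,$$

which is (2.11).

As a check, take the Einstein-Maxwell wormhole, for which $g=8q^2u^2/(1-u^4)$ and $a=2g/(1-u^4)$. The first law (3.1) gives

$$\frac{\partial I}{\partial q}=\frac{\pi g}{qu}-\frac{\pi aB}u=\frac{8\pi}B\,\frac{u(u^3+u^2+u-1)}{(u^3+u^2+u+1)^2}.$$

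This is the derivative obtained in the appendix of [3] by varying the Maxwell action, a method that needs no background subtraction.
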